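\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}

\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
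\DeclareMathOperator{\re}{Re}

\title{On the ends and index of minimal surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sequence of lower bounds for the index of a complete two-sided minimal surface in $\RR^3$, in terms of its genus $g$ and the total weight $n=\sum(d_i+1)$ of its ends. The first is the estimate of Chodosh--Maximo, and each is attained in genus zero. It follows that the index is at least $\frac{14}{17}n-3$ whatever the genus, and at least $n+g-2-\sqrt{(g+1)n}$ when $n>g$. The new test functions are products of Jacobi fields, whose second variation turns out to depend only on cohomology classes.
\end{abstract}

\maketitle

\section{Introduction}

A complete two-sided minimal surface $\Sigma$ in $\RR^3$ has finite Morse index exactly when it has finite total curvature \cite{FC}. In this case it is conformally a closed Riemann surface of some genus $g$ with $r$ punctures \cite{Osserman}, and its ends have multiplicities $d_1,\dots,d_r\geq1$, where $d_i=1$ for an embedded end. We call
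\[
n:=\sum_{i=1}^r(d_i+1)
\]
the \emph{total weight} of the ends. Thus $n\geq 2r$, with equality when all the ends are embedded. All surfaces in this paper are connected.

The following lower bounds for the index in terms of these quantities are known:
\begin{itemize}
\item Ros \cite{Ros} used harmonic $1$-forms to prove $\Index(\Sigma)\geq\frac23g$.
\item Grigor'yan--Netrusov--Yau \cite{GNY} proved $\Index(\Sigma)\geq r-1$ for embedded $\Sigma$.
\item Chodosh--Maximo \cite[Theorem 1]{CM1} proved $\Index(\Sigma)\geq\frac23(g+r)-1$.
\item In \cite{CM2} they strengthened this to
\begin{equation}\label{eq:CM}
\Index(\Sigma)\geq\frac{2n+2g-5}{3}.
\end{equation}
Karpukhin \cite{KarYY} obtained a bound of the same type for branched immersions.
\end{itemize}
More can be said in genus zero. There the index is at most $n-3$, with equality generically \cite{EK,MR}, and Karpukhin \cite{KarSph}, building on Ejiri \cite{Ejiri} and Kotani \cite{Kotani}, showed that it is at least $n-O(\sqrt n)$. In any genus, Chen--Huang--Xu \cite{CHX} have recently expressed the index through the signature and the kernel of a period form. To obtain a lower bound in terms of $g$ and $n$ from such a formula, one has to control the kernel, which consists of certain extra Jacobi fields.

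Our main result places \eqref{eq:CM} at the start of an infinite sequence of inequalities.

\begin{theo}\label{theo:main}
Let $\Sigma\to\RR^3$ be a complete two-sided minimal immersion of finite total curvature, with genus $g$ and ends of total weight $n$. Set $\eps=0$ if $g$ is even and $\eps=1$ if $g$ is odd. Then, for every integer $j\geq0$,
\begin{equation}\label{eq:main}
\Index(\Sigma)\geq\frac{(2j+2)\,n+(2-j^2)\,g-(j+1)(j+5)-\eps j}{2j+3}.
\end{equation}
\end{theo}

For $j=0,1,2$ the right hand side is
\begin{equation}\label{eq:first-three}
\frac{2n+2g-5}{3},\qquad \frac{4n+g-12-\eps}{5},\qquad \frac{6n-2g-21-2\eps}{7}.
\end{equation}
The second of these exceeds the first as soon as $2n>7g+11+3\eps$. In genus zero, Theorem \ref{theo:main} can also be deduced from \cite{Kotani} and \cite{CHX}; the new content is in positive genus.

The proof starts from the vector valued test functions of Ros, as do \cite{CM1,CM2,KarYY}. A separate scalar argument gives $\Index(\Sigma)\geq n-3-\nu$, where $\nu$ counts a special class of extra Jacobi fields. We then show that these Jacobi fields improve \eqref{eq:CM}: products of two of them yield further test functions, whose second variation is an intersection number of cohomology classes. A Chern class computation shows that enough of these directions are non-positive. Eliminating $\nu$ gives the theorem.

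As a first application, the coefficient of $n$ in \eqref{eq:CM} can be raised by an amount that does not depend on the genus.

\begin{coro}\label{coro:uniform}
For $\Sigma$ as in Theorem \ref{theo:main}, of any genus,
\[
\Index(\Sigma)\geq\frac45(n-3)\qquad\text{and}\qquad\Index(\Sigma)\geq\frac{14n-49}{17}.
\]
In particular, a surface with $r$ ends has index at least $\frac{1}{17}(28r-49)$.
\end{coro}
\begin{proof}
The first bound is the case $j=1$, since $g\geq\eps$. By \eqref{eq:first-three},
\[
17\Index(\Sigma)\geq2(4n+g-12-\eps)+(6n-2g-21-2\eps)\geq14n-49.\qedhere
\]
\end{proof}

When $n$ is large compared with $g$, optimizing in $j$ brings the coefficient up to $1$. The genus zero case shows that no larger coefficient is possible.

\begin{coro}\label{coro:sqrt}
For $\Sigma$ as in Theorem \ref{theo:main} with $n>g$,
\[
\Index(\Sigma)\geq n+g-2-\sqrt{(g+1)n}.
\]
\end{coro}
\begin{proof}
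Put $\gamma=g+1$ and $\mu=n-3-\frac\eps2-\Index(\Sigma)$. Then \eqref{eq:main} implies
\[
n-2\gamma-2\geq3\mu+2j\mu-\gamma j^2\qquad\text{for all }j\geq0.
\]
If $\mu\geq-\gamma/2$, choose $j\geq0$ with $|j-\mu/\gamma|\leq\frac12$. Then $2j\mu-\gamma j^2\geq\mu^2/\gamma-\gamma/4$, and so
\[
\left(\mu+\tfrac32\gamma\right)^2\leq\gamma\left(n+\tfrac g2\right)\leq\left(\sqrt{\gamma n}+\tfrac g4\right)^2,
\]
where we used $n\geq\gamma$. If $\mu<-\gamma/2$, then $\mu+\frac32\gamma<\gamma\leq\sqrt{\gamma n}$. In both cases $\mu+\frac32\gamma\leq\sqrt{\gamma n}+\frac g4$, that is,
\[
\Index(\Sigma)\geq n+g-\tfrac32+\left(\tfrac g4-\tfrac\eps2\right)-\sqrt{\gamma n}.
\]
The term in parentheses is at least $-\frac14$.
\end{proof}

None of the inequalities \eqref{eq:main} can be improved by an additive constant. For $j=0$ equality holds for the catenoid. For $j=1$ it holds for the genus zero surface with four flat ends, which has $n=8$ and index $4$ \cite{MR}. The general case follows from a theorem of Ejiri.

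\begin{prop}\label{prop:sharp}
For each $j\geq0$ there is a complete minimal immersion $\CC\to\RR^3$ of finite total curvature with $n=(j+1)(j+2)+2$ and index $(j+1)^2$. It attains equality in \eqref{eq:main}.
\end{prop}
\begin{proof}
The spectral index of a harmonic map $\Phi:\Sph^2\to\Sph^{2m}$ is the index of the form $\int|\nabla f|^2-|\nabla\Phi|^2f^2$. The Veronese map into $\Sph^{2m}$ has energy $2\pi m(m+1)$ and spectral index $m^2$. By \cite{Ejiri} (see \cite[\S3.3]{KarSph}), a linearly full harmonic map $\Sph^2\to\Sph^{2m}$ with $m\geq2$ can be deformed, through harmonic maps of the same energy, to a smooth limit which lies in $\Sph^{2m-2}$ and has the same spectral index. Starting with $m=j+1$ and iterating, we obtain a rational map $p/q$ of degree $\frac12(j+1)(j+2)$ and spectral index $(j+1)^2$, where $p,q$ are coprime polynomials. This is the Gauss map of the complete minimal immersion
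\[
\re\int\big(q^2-p^2,\ i(q^2+p^2),\ 2pq\big)\,dz.
\]
Its index and its value of $n$ are as claimed, by the facts recalled at the start of Section \ref{sec:prelim}. Substituting them in \eqref{eq:main} gives equality.
\end{proof}

\begin{rema}
We do not reach the statement that seems most natural, namely $\Index(\Sigma)\geq n-C\sqrt n$ with $C$ independent of the genus. Corollary \ref{coro:sqrt} gives this for bounded genus, and \eqref{eq:CM} gives it for $n\leq2g$. In between, our best uniform coefficient is the $\frac{14}{17}$ of Corollary \ref{coro:uniform}. We also do not improve \eqref{eq:CM} when $2n\leq7g+11$. This range contains all embedded surfaces which satisfy the Hoffman--Meeks conjecture $r\leq g+2$. In particular, we do not know whether the coefficient $\frac23$ of the genus is optimal.
\end{rema}

Finally, we restate the estimate in terms of the total curvature. For fixed genus, the two bounds below agree to leading order.

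\begin{theo}\label{theo:curv}
Let $\Sigma\to\RR^3$ be a nonflat complete two-sided minimal immersion of genus $g$ and total curvature $-4\pi D$. Then
\[
2D-g-\sqrt{2(g+1)(D+1)}\leq\Index(\Sigma)\leq2D+g-1.
\]
\end{theo}
\begin{proof}
The upper bound is due to Chen--Huang--Xu \cite[Theorem 1.5]{CHX}. By the Jorge--Meeks formula \eqref{eq:JM}, the left hand side equals $n+g-2-\sqrt{(g+1)(n+2g)}$. If $n>g$, we apply Corollary \ref{coro:sqrt}. If $n\leq g$, the square root is at least $\frac13(n+g)$, and we apply \eqref{eq:CM}.
\end{proof}

\subsection{Outline of the paper}
In Section \ref{sec:prelim} we pass to the Gauss map and set up the calculus used throughout. Section \ref{sec:scalar} introduces the special Jacobi fields and proves the scalar estimate. In Section \ref{sec:products} we construct test functions from their products and compute the second variation. Section \ref{sec:chern} bounds from below the number of non-positive directions of the resulting quadratic form. Theorem \ref{theo:main} is proved in Section \ref{sec:proof}.

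\section{Finite index minimal surfaces}\label{sec:prelim}

For the plane, $g=0$ and $n=2$, and the right hand side of \eqref{eq:main} is negative. So we assume that $\Sigma$ is not flat. Let $M$ be its conformal compactification. The Gauss map extends to a nonconstant map $N:M\to\Sph^2$, which is holomorphic for a suitable orientation \cite{Osserman}, and by \cite{JM},
\begin{equation}\label{eq:JM}
2\deg N=n+2g-2.
\end{equation}
Let $M^\circ$ be the complement in $M$ of the branch points of $N$. The symbols $\nabla$, $\Delta$ and $dA$ refer to the metric on $M^\circ$ pulled back by $N$ from the unit sphere. By \cite{FC} (see also \cite{MR}), $k:=\Index(\Sigma)$ is the index of the form
\[
Q(f,f)=\int_M\big(|\nabla f|^2-2|f|^2\big)\,dA,\qquad f\in C^\infty(M).
\]
All functions will be complex valued, and all dimensions are complex. We regard $Q$ as a Hermitian form and extend it to maps $V:M\to\CC^3$ by summing over components. Writing $\cdot$ for the complex bilinear dot product, we have
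\begin{equation}\label{eq:Q}
Q(V,V')=-\int_M(\Delta V+2V)\cdot\overline{V'}\,dA
\end{equation}
for smooth $V,V'$. A \emph{Jacobi field} is a function $f\in C^\infty(M)$ with $\Delta f+2f=0$ on $M^\circ$. The space $\cL=\Span\{N_1,N_2,N_3\}$ consists of Jacobi fields and has dimension three.

Choose a smooth conformal metric on $M$, and let $Z\subset C^\infty(M)$ be the $L^2$-orthogonal complement of the negative eigenfunctions of $Q$ in this metric. Then
\begin{equation}\label{eq:Z}
\text{$Z$ has codimension $k$,\quad $Q\geq0$ on $Z$,\quad and $f\in Z$ is a Jacobi field if $Q(f,f)=0$.}
\end{equation}

Let $L=N^*T^{1,0}\Sph^2$. This is a Hermitian holomorphic line bundle over $M$ of degree $2\deg N$, and we identify $\bar L$ with $L^{-1}$. A section of $L^m$ over $M^\circ$ is said to have \emph{weight} $m$. We call it \emph{regular} if it extends smoothly over $M$.

Let $w$ be a stereographic coordinate on $\Sph^2$, pulled back by $N$, and let $\rho=1+|w|^2$, so that the metric is $4\rho^{-2}|dw|^2$. We write sections in the unitary frame proportional to $\rho\,\partial_w$. For $s$ of weight $m$, put
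\[
\eth s=\rho\,s_{\bar w}+mws,\qquad\ethb s=\rho\,s_w-m\bar ws.
\]
These are the operators of Newman--Penrose \cite{NP}. They are the $(0,1)$ and $(1,0)$ parts of the Chern connection, and define global sections of weights $m+1$ and $m-1$. They obey the Leibniz rule, and $s$ is holomorphic if and only if $\eth s=0$. A direct computation gives
\begin{equation}\label{eq:comm}
\overline{\eth s}=\ethb\bar s,\qquad\ethb\eth s-\eth\ethb s=2ms.
\end{equation}
For a function $f$,
\[
df=\rho^{-1}(\ethb f\,dw+\eth f\,d\bar w),\qquad\Delta f=\ethb\eth f=\eth\ethb f,\qquad2|\nabla f|^2=|\eth f|^2+|\ethb f|^2.
\]
The $\CC^3$-valued sections $\eth N$ and $\ethb N$ are pulled back from $\Sph^2$, hence regular. They satisfy
\begin{equation}\label{eq:N}
\eth\eth N=\ethb\ethb N=0,\qquad\Delta N=-2N,\qquad N\cdot\eth N=N\cdot\ethb N=0,
\end{equation}
and $N,\eth N,\ethb N$ form a basis of $\CC^3$ at each point.

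Near a branch point we can choose coordinates with $w=z^e$. Then $dA$ is comparable to $|z|^{2e-2}|dz|^2$, and for regular $s$ both $\eth s$ and $\ethb s$ are $O(|z|^{1-e})$. So a product of regular sections and at most two such first derivatives is integrable. The next lemma justifies all of our integrations by parts.

\begin{lemm}\label{lemm:parts}
Let $t$ have weight $1$, with $t=O(|z|^{1-e})$ at each branch point and $\ethb t$ integrable. Then $\int_M\ethb t\,dA=0$. Likewise $\int_M\eth t\,dA=0$ for weight $-1$, under the corresponding assumptions.
\end{lemm}
\begin{proof}
We have $\ethb t\,dA=2i\,d(\rho^{-1}t\,d\bar w)$. The $1$-form $\rho^{-1}t\,d\bar w$ is globally defined on $M^\circ$ and bounded in the coordinate $z$, so its integrals over small circles around the branch points tend to zero. The second claim is the complex conjugate of the first.
\end{proof}

\begin{lemm}\label{lemm:vector}
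Let $f,Y,Y'$ have weights $0,1,-1$, and let $V=fN+\frac12(Y\,\ethb N+Y'\,\eth N)$. Then
\[
\Delta V+2V=(\Delta f-\ethb Y-\eth Y')\,N+\left(\eth f+\tfrac12\ethb\eth Y\right)\ethb N+\left(\ethb f+\tfrac12\eth\ethb Y'\right)\eth N.
\]
Moreover, a function $u$ on $M^\circ$ with $\Delta u+2u=0$ and $\eth\eth u=\ethb\ethb u=0$ belongs to $\cL$.
\end{lemm}
\begin{proof}
By \eqref{eq:N},
\begin{equation}\label{eq:ethV}
\eth V=(\eth f-Y)\,N+\left(f+\tfrac12\eth Y'\right)\eth N+\tfrac12\eth Y\,\ethb N.
\end{equation}
The formula follows by applying $\ethb$ and using $\ethb\eth Y'=\eth\ethb Y'-2Y'$. For the last claim, take $(f,Y,Y')=(u,\eth u,\ethb u)$. Then $\eth V=0$ by \eqref{eq:ethV}, and $\ethb V=0$ in the same way. Hence $V$ is constant, and $u=V\cdot N\in\cL$.
\end{proof}

\section{Holomorphic sections and Jacobi fields}\label{sec:scalar}

Let $\cH=H^0(M,L)$ and $h=\dim\cH$. By \eqref{eq:JM} and Riemann--Roch,
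\begin{equation}\label{eq:RR}
h\geq n+g-1.
\end{equation}
For $\sigma\in\cH$, \eqref{eq:comm} gives
\begin{equation}\label{eq:sigma}
\eth\ethb\sigma=-2\sigma,\qquad(\Delta+2)\ethb\sigma=0\qquad\text{on }M^\circ.
\end{equation}
The function $\ethb\sigma$ is in general unbounded at the branch points, so it need not be a Jacobi field in our sense.

\begin{defi}
Let $\cP$ be the space of $u\in C^\infty(M)$ such that $\eth u$ extends to an element of $\cH$. Let $\cN\subset\cP$ be the subspace of Jacobi fields. By \eqref{eq:N} we have $\cL\subset\cN$, and we set $\nu=\dim\cN-3$.
\end{defi}

Extra Jacobi fields were related to branched minimal surfaces with flat ends in \cite{EK,MR}, and an inequality of the following shape can be read off from the period formula of \cite{CHX}. We give a short direct proof.

\begin{prop}\label{prop:scalar}
We have $k\geq n-3-\nu$.
\end{prop}
\begin{proof}
For $\sigma\in\cH$, the $(0,1)$-form $\rho^{-1}\sigma\,d\bar w$ is smooth on $M$. It is $\bar\partial$-exact when its class in the $g$-dimensional space $H^{0,1}(M)$ vanishes. Taking the constants into account, \eqref{eq:RR} gives $\dim\cP\geq h-g+1\geq n$.

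Let $u\in\cP$ and $\sigma=\eth u$, and write $\|\cdot\|$ for the norm of $L^2(dA)$. Lemma \ref{lemm:parts}, applied to $\bar u\sigma$ and to $\bar\sigma\,\ethb\sigma$, shows that
\[
\|\sigma\|^2=-\int_M\bar u\,\Delta u\,dA=\|\nabla u\|^2,\qquad\|\Delta u\|^2=\|\ethb\sigma\|^2=2\|\sigma\|^2.
\]
Therefore $\|\nabla u\|^2\leq\|u\|\,\|\Delta u\|=\sqrt2\,\|u\|\,\|\nabla u\|$, which means that $Q(u,u)\leq0$. By \eqref{eq:Z}, it follows that $\cP\cap Z\subset\cN$. Hence $n-k\leq\nu+3$.
\end{proof}

We next recall the test functions of Ros \cite{Ros}. When they are written using $L$, as below, they include the fields with poles at the ends that were used in \cite{CM2}. Set
\[
\cX=\left\{X_{\sigma,\tau}=\tfrac12(\sigma\,\ethb N+\bar\tau\,\eth N):\sigma,\tau\in\cH\right\}.
\]
This is a $2h$-dimensional space of smooth maps $M\to\CC^3$, each pointwise orthogonal to $N$. By Lemma \ref{lemm:vector},
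\begin{equation}\label{eq:X}
(\Delta+2)X_{\sigma,\tau}=-\big(\ethb\sigma+\overline{\ethb\tau}\big)\,N.
\end{equation}

\begin{lemm}\label{lemm:Ros}
The form $Q$ vanishes identically on $\cX$, and $\dim(\cX\cap Z^3)\leq3$.
\end{lemm}
\begin{proof}
The first claim follows from \eqref{eq:Q} and \eqref{eq:X}. If $X_{\sigma,\tau}\in Z^3$, then its components are Jacobi fields by \eqref{eq:Z}, so that $v:=\ethb\sigma=-\overline{\ethb\tau}$. By \eqref{eq:sigma}, we have $\eth v=-2\sigma$ and $\ethb v=2\bar\tau$. Thus $\eth\eth v=\ethb\ethb v=0$, and $v\in\cL$ by Lemma \ref{lemm:vector}. These formulas also show that $v$ determines $X_{\sigma,\tau}$.
\end{proof}

Together with \eqref{eq:RR}, this lemma already gives \eqref{eq:CM}.

\section{Products of Jacobi fields}\label{sec:products}

The construction in this section was suggested by the twistor description of harmonic maps to spheres \cite{Bryant,Ejiri,Kotani}. If one tries to deform $N$ into a higher dimensional sphere in the direction of an element of $\cN$, the second order term is a field of the kind defined below. We do not use this description in the proofs.

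For $x\in\cN$, write $x^+=\eth x$ and $x^-=\ethb x$. Then $x^+$ is regular, $x^-=O(|z|^{1-e})$, and
\begin{equation}\label{eq:xpm}
\eth x^+=0,\qquad\ethb x^+=\eth x^-=-2x,\qquad\eth\ethb x^-=0.
\end{equation}
The last identity follows from \eqref{eq:comm}, because $\eth\ethb x^-=\ethb\eth x^-+2x^-$.

Fix a complement $E$ of $\cL$ in $\cN$, so that $\dim E=\nu$. To $\xi=\sum_ax_a\otimes\bar y_a\in E\otimes\bar E$ we attach the following sections, each of which depends linearly on $\xi$:
\begin{gather*}
f=\sum_ax_a\bar y_a,\qquad A=\sum_ax_a^+\overline{y_a^+},\qquad B=\sum_ax_a^-\overline{y_a^-},\\
Y=\sum_ax_a^+\bar y_a,\qquad Y'=\sum_ax_a\overline{y_a^+},\qquad R=\sum_ax_a\overline{y_a^-},\qquad R'=\sum_ax_a^-\bar y_a.
\end{gather*}
By \eqref{eq:xpm} and the Leibniz rule,
\begin{equation}\label{eq:table}
\begin{aligned}
\eth f&=Y+R,&\qquad\eth A&=-2Y,&\qquad\ethb Y&=\eth Y'=A-2f,\\
\ethb f&=Y'+R',&\ethb A&=-2Y',&\ethb R&=\eth R'=B-2f.
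\end{aligned}
\end{equation}
The sections $f,Y,Y'$ are regular, so
\[
V_\xi:=fN+\tfrac12(Y\,\ethb N+Y'\,\eth N)
\]
is a smooth map $M\to\CC^3$. Like the fields of Ros, it satisfies the Jacobi equation up to a multiple of $N$.

\begin{lemm}\label{lemm:V}
We have $(\Delta+2)V_\xi=(B-A)N$. Consequently, for all $X\in\cX$,
\[
Q(V_\xi+X,V_\xi+X)=Q(V_\xi,V_\xi)=\int_M(A-B)\bar f\,dA.
\]
\end{lemm}
\begin{proof}
By \eqref{eq:comm} and \eqref{eq:table},
\[
\ethb\eth Y=\eth(A-2f)+2Y=-2\,\eth f,\qquad\eth\ethb Y'=\ethb(A-2f)+2Y'=-2\,\ethb f.
\]
So the two tangential terms in Lemma \ref{lemm:vector} vanish. Since $\Delta f=A+B-4f$, the coefficient of $N$ is $B-A$. Now \eqref{eq:Q} gives $Q(V_\xi,X)=0$ and the formula for $Q(V_\xi,V_\xi)$. Finally, $Q(X,X)=0$ by Lemma \ref{lemm:Ros}.
\end{proof}

\begin{lemm}\label{lemm:notJacobi}
If $\xi\neq0$ and $X\in\cX$, then $(\Delta+2)(V_\xi+X)$ is not identically zero.
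\end{lemm}
\begin{proof}
Suppose that it vanishes, with $X=X_{\sigma,\tau}$. Then $B-A=\ethb\sigma+\overline{\ethb\tau}$ by \eqref{eq:X} and Lemma \ref{lemm:V}, and so $(\Delta+2)(B-A)=0$ on $M^\circ$ by \eqref{eq:sigma}. On the other hand, \eqref{eq:xpm} and \eqref{eq:table} give $\Delta A=4f-2A$ and
\[
\Delta B=\eth\Big(\sum_a\ethb x_a^-\,\overline{y_a^-}-2R'\Big)=\sum_a\ethb x_a^-\,\overline{\ethb y_a^-}+4f-2B.
\]
Hence
\begin{equation}\label{eq:qq}
\sum_a\ethb x_a^-\,\overline{\ethb y_a^-}=0.
\end{equation}
By \eqref{eq:xpm}, $x\mapsto\ethb x^-=\ethb\ethb x$ maps $E$ to the holomorphic sections of $L^{-2}$ over the connected surface $M^\circ$. This map is injective by the last part of Lemma \ref{lemm:vector}. If $q_1,\dots,q_\nu$ are linearly independent holomorphic functions on a disk, then the $\nu^2$ functions $q_\alpha\bar q_\beta$ are linearly independent, as one sees from their Taylor series in $z$ and $\bar z$. Thus \eqref{eq:qq} forces $\xi=0$.
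\end{proof}

For $x,y\in E$, consider the smooth $1$-form
\[
\eta(x,y)=x\,\partial y-y\,\partial x-x\,\bar\partial y+y\,\bar\partial x
\]
on $M$. It is closed, because $d\eta(x,y)=2(y\,\partial\bar\partial x-x\,\partial\bar\partial y)$ and $x,y$ are Jacobi fields. Its class defines a bilinear map
\[
c:E\times E\to H^1(M,\CC).
\]
We equip $H^1(M,\CC)$ with the Hermitian intersection form $\bangle{\eta,\eta'}=i\int_M\eta\wedge\overline{\eta'}$. The $g$-dimensional subspaces $H^{1,0}$ and $H^{0,1}$ are orthogonal, and the form is positive on the first and negative on the second.

The following identity is the key step. The space $E\otimes\bar E$ has dimension $\nu^2$, but the second variation on it is governed by a space of dimension only $2g$.

\begin{prop}\label{prop:classes}
For $\xi=\sum_ax_a\otimes\bar y_a\in E\otimes\bar E$,
\[
Q(V_\xi,V_\xi)=\frac12\sum_{a,b}\bangle{c(x_a,y_b),c(x_b,y_a)}.
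\]
\end{prop}
\begin{proof}
We have
\[
\eta(x,y)=\rho^{-1}\big((xy^--yx^-)\,dw-(xy^+-yx^+)\,d\bar w\big),\qquad i\rho^{-2}\,dw\wedge d\bar w=\tfrac12\,dA.
\]
Expanding the products and summing over $a$ and $b$ gives
\begin{align*}
\sum_{a,b}(x_ay_b^--y_bx_a^-)\overline{(x_by_a^--y_ax_b^-)}&=|R|^2+|R'|^2-2\re(B\bar f),\\
\sum_{a,b}(x_ay_b^+-y_bx_a^+)\overline{(x_by_a^+-y_ax_b^+)}&=|Y|^2+|Y'|^2-2\re(A\bar f).
\end{align*}
Therefore
\[
\sum_{a,b}\bangle{c(x_a,y_b),c(x_b,y_a)}=\frac12\int_M\Big(|R|^2-|Y|^2+|R'|^2-|Y'|^2+2\re\big((A-B)\bar f\big)\Big)\,dA.
\]
By \eqref{eq:table}, Lemma \ref{lemm:parts} applied to $(R-Y)\bar f$, and Lemma \ref{lemm:V},
\[
\int_M\big(|R|^2-|Y|^2\big)\,dA=\re\int_M(R-Y)\,\overline{\eth f}\,dA=\re\int_M(A-B)\bar f\,dA=Q(V_\xi,V_\xi).
\]
The same computation with $(R'-Y')\bar f$ gives $\int_M(|R'|^2-|Y'|^2)\,dA=Q(V_\xi,V_\xi)$. So the sum over $a,b$ equals $2Q(V_\xi,V_\xi)$.
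\end{proof}

\section{Counting non-positive directions}\label{sec:chern}

In genus zero, Proposition \ref{prop:classes} shows that $Q$ vanishes on all of the fields $V_\xi$. In positive genus it may be positive on some of them, and we need to know on how many. This is a question of linear algebra.

\begin{prop}\label{prop:chern}
Let $E$ be a complex vector space of dimension $\nu$. Let $H=H_+\oplus H_-$ be an orthogonal splitting for a Hermitian form $\bangle{\cdot,\cdot}$ which is positive on $H_+$ and negative on $H_-$, where $\dim H_\pm=g$. Given a bilinear map $c:E\times E\to H$, set
\[
q\Big(\sum_ax_a\otimes\bar y_a\Big)=\sum_{a,b}\bangle{c(x_a,y_b),c(x_b,y_a)}.
\]
Suppose that $q$ is positive definite on the kernel of a linear map $\Pi:E\otimes\bar E\to\CC^\delta$. Then, for every integer $j\geq0$,
\[
\delta\geq\psi(j):=2j\nu-(g+1)j^2-\eps j,
\]
where $\eps\in\{0,1\}$ is the parity of $g$.
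\end{prop}
\begin{proof}
It suffices to treat the smallest $j\geq0$ at which $\psi$ is maximal. We may assume that $j\geq1$. Then $\psi(j)-\psi(j-1)\geq1$, which reads
\begin{equation}\label{eq:range}
(2j-1)(g+1)+\eps+1\leq2\nu.
\end{equation}
In particular, $j\leq\nu$. Suppose, for a contradiction, that $\delta\leq\psi(j)-1$.

\smallskip
\emph{Step 1: a section without zeros.} Let $G$ be the Grassmannian of $j$-planes in $E$, with tautological bundle $S$. Let $P\to G$ be the bundle of lines in $\Hom(S,E)$, and let $\cO(1)$ be the dual of its tautological line bundle. Then $P$ is a compact complex manifold of dimension
\[
j(\nu-j)+j\nu-1=2j\nu-j^2-1.
\]
Fix a Hermitian inner product on $E$. For $U\in G$ and $y\in\Hom(U,E)$, put
\[
\xi(U,y)=\sum_{a=1}^jx_a\otimes\overline{y(x_a)},
\]
where $x_1,\dots,x_j$ is an orthonormal basis of $U$. This does not depend on the basis, is conjugate linear in $y$, and is nonzero if $y\neq0$.

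Split the $H$-valued bilinear form $m(x,x')=c(x,y(x'))$ on $U$ into its symmetric and alternating parts, $m=m^{\rm s}+m^{\rm a}$. The cross terms cancel in the sum defining $q$, so
\begin{equation}\label{eq:symalt}
q(\xi(U,y))=\sum_{a,b}\bangle{m^{\rm s}(x_a,x_b),m^{\rm s}(x_a,x_b)}-\sum_{a,b}\bangle{m^{\rm a}(x_a,x_b),m^{\rm a}(x_a,x_b)}.
\end{equation}
Let $m^{\rm s}_+$ be the $H_+$ component of $m^{\rm s}$, and let $m^{\rm a}_-$ be the $H_-$ component of $m^{\rm a}$. The triple
\[
\big(\overline{\Pi\,\xi(U,y)},\ m^{\rm s}_+,\ m^{\rm a}_-\big)
\]
is complex linear in $y$. It therefore defines a continuous section over $P$ of
\[
\cO(1)\otimes\big(\CC^\delta\oplus(\Sym^2S^*\otimes H_+)\oplus(\Lambda^2S^*\otimes H_-)\big)\cong\cO(1)\otimes\big(\CC^\delta\oplus(S^*\otimes S^*)^{\oplus g}\big).
\]
At a zero of this section, $\xi(U,y)$ would be a nonzero element of $\ker\Pi$, and \eqref{eq:symalt} would give $q(\xi(U,y))\leq0$. So there are no zeros, and the top Chern class of the bundle vanishes.

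Write $u=c_1(\cO(1))$, and let $v_1,\dots,v_j$ be the Chern roots of $S^*$. The top Chern class is $u^\delta\prod_{\alpha,\beta}(u+v_\alpha+v_\beta)^g$, where the product runs over all $j^2$ ordered pairs. Hence its multiple
\[
\Theta(u,v)=u^{\psi(j)-1}\prod_{\alpha,\beta}(u+v_\alpha+v_\beta)^g\prod_\alpha(u+2v_\alpha)^\eps
\]
also vanishes in the cohomology of $P$. Note that $\Theta$ is symmetric in the $v_\alpha$, and has degree $\psi(j)-1+gj^2+\eps j=\dim P$.

\smallskip
\emph{Step 2: the integral of $\Theta$ over $P$ is not zero.} We use two standard formulas (see \cite[Chapters 3 and 14]{Fulton}). First, the push-forward of $\Theta$ to $G$ is the coefficient of $u^{-1}$ in the expansion of $\Theta/\prod_\alpha(u+v_\alpha)^\nu$ in descending powers of $u$. Second, for a symmetric polynomial $\Phi$, the number $j!\int_G\Phi(v)$ is the coefficient of $(v_1\cdots v_j)^{\nu-1}$ in $\Phi(v)\prod_{\alpha\neq\beta}(v_\alpha-v_\beta)$. (For Schur polynomials, this says that the class of the full $j\times(\nu-j)$ rectangle has integral $1$, and the others have integral $0$.) By homogeneity we may set $u=1$, and we obtain
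\[
j!\int_P\Theta=\frac1{(2\pi i)^j}\oint\cdots\oint\frac{\Theta(1,v)\prod_{\alpha\neq\beta}(v_\alpha-v_\beta)}{\prod_\alpha v_\alpha^\nu(1+v_\alpha)^\nu}\,dv_1\cdots dv_j,
\]
where each contour is a small circle around $0$.

The numerator is a polynomial whose degree in each $v_\alpha$ is at most
\[
(2j-1)g+\eps+2(j-1)\leq2\nu-2,
\]
by \eqref{eq:range}. In each variable the integrand therefore decays quadratically, and its only poles are $0$ and $-1$. We may thus move every contour to the line $v_\alpha=-\frac12+it_\alpha$, $t_\alpha\in\RR$. On these lines,
\[
v_\alpha(1+v_\alpha)=-\left(\tfrac14+t_\alpha^2\right),\qquad1+v_\alpha+v_\beta=i(t_\alpha+t_\beta).
\]
It follows that $\int_P\Theta$ is a nonzero constant times the convergent integral
\[
\int_{\RR^j}\prod_{\alpha<\beta}(t_\alpha-t_\beta)^2(t_\alpha+t_\beta)^{2g}\prod_\alpha\frac{t_\alpha^{g+\eps}}{(\frac14+t_\alpha^2)^\nu}\,dt_1\cdots dt_j.
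\]
Since $g+\eps$ is even, the integrand is positive almost everywhere. Hence $\int_P\Theta\neq0$, contradicting Step 1.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

By \eqref{eq:Z}, the subspace $Z^3$ has codimension $3k$ in $C^\infty(M,\CC^3)$. Let $\delta$ be the codimension of $Z^3+\cX$. By Lemma \ref{lemm:Ros} and \eqref{eq:RR},
\begin{equation}\label{eq:delta}
\delta\leq3k-(2h-3)\leq3k-(2n+2g-5).
\end{equation}
Consider the linear map
\[
\Pi:E\otimes\bar E\to C^\infty(M,\CC^3)/(Z^3+\cX)\cong\CC^\delta,\qquad\Pi\,\xi=[V_\xi].
\]
Suppose that $\xi\neq0$ lies in its kernel, so that $V_\xi+X\in Z^3$ for some $X\in\cX$. By Lemma \ref{lemm:notJacobi}, at least one component of $V_\xi+X$ is not a Jacobi field. Hence, by \eqref{eq:Z} and Lemma \ref{lemm:V},
\[
Q(V_\xi,V_\xi)=Q(V_\xi+X,V_\xi+X)>0.
\]
In view of Proposition \ref{prop:classes}, the hypotheses of Proposition \ref{prop:chern} hold with $H_+=H^{1,0}$ and $H_-=H^{0,1}$. Combining its conclusion with \eqref{eq:delta}, we find that for every $j\geq0$,
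\[
3k\geq2n+2g-5+2j\nu-(g+1)j^2-\eps j.
\]
Finally, $\nu\geq n-3-k$ by Proposition \ref{prop:scalar}. Substituting this and collecting the terms in $k$ yields
\[
(2j+3)\,k\geq(2j+2)\,n+(2-j^2)\,g-(j+1)(j+5)-\eps j,
\]
which is \eqref{eq:main}. \qed

\begin{rema}
The surface $\Sigma$ entered the proof only through its Gauss map. So \eqref{eq:main} holds for the index of every nonconstant holomorphic map $N:M\to\Sph^2$ from a closed Riemann surface of genus $g$, with $n$ defined by \eqref{eq:JM}.
\end{rema}

\end{document}
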